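\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\od}{\overline{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\inter}{int}

\title{On Stochastic Adding Machines over Minimal Cantor Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the spectrum and the essential spectrum of stochastic adding machines over arbitrary minimal Cantor systems in terms of a non-autonomous polynomial recursion. This extends a theorem of Caprio, Messaoudi, Tsokanos and Valle from Cantor systems of numeration to Vershik maps on all simple Bratteli diagrams. In the transient case, the spectrum is a Julia set for all Cantor and Ostrowski numerations, but it can have interior points in general. As applications, the transition operator on continuous functions is never supercyclic, and a conjecture of el Abdalaoui and Messaoudi on the Fibonacci machine holds.
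\end{abstract}

\section{Introduction}

A sequence of complex polynomials $(f_r)_{r\ge1}$ defines a dynamical system through the compositions $\tilde f_r=f_r\circ\dots\circ f_1$. The points $z$ at which $(\tilde f_r(z))_{r\ge1}$ stays bounded form its \textit{non-autonomous filled Julia set}, whose boundary is the \textit{Julia set}.

Such sets occur as spectra of Markov operators. Killeen and Taylor \cite{KT} considered the addition of $1$ in base $2$ when each carry succeeds only with probability $p$. They found that the spectrum of this \textit{stochastic adding machine} on $\ell^\infty(\Z_+)$ is the filled Julia set of a quadratic polynomial. The result was extended in \cite{MSV,MV} to \textit{Cantor systems of numeration}, with bases $\od=(d_r)_{r\ge1}$, $d_r\ge2$, and probabilities $p_r\in(0,1]$. The relevant set is then the filled Julia set $\cE$ of
\begin{equation}\label{eq:f}
f_r(z)=h_r(z)^{d_r},\qquad\text{where}\quad h_r(z)=\frac{z-(1-p_r)}{p_r}.
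\end{equation}

The starting point of this paper is the work of Caprio, Messaoudi, Tsokanos and Valle \cite{CMTV} on the same machine over the compact group $\Z_{\od}$ of all digit sequences. By \cite[Theorem 1.1]{CMTV}, its spectrum on $\cC(\Z_{\od})$ is $\cE$ if $\prod p_r=0$ and $\partial\cE$ if $\prod p_r>0$, and for bounded $\od$ its point spectrum is $\bigcup_r\tilde f_r^{-1}\{1\}$. The proof given there for the case $\prod p_r>0$ also takes $\od$ to be bounded. Those authors propose extending the analysis to Vershik maps, and they ask whether the operator can ever be supercyclic.

Beyond Cantor numeration, the earlier results known to us concern the chain on $\Z_+$. Messaoudi and Smania \cite{MS} introduced a Fibonacci machine and found its eigenvalues. El Abdalaoui and Messaoudi \cite{EM} proved that its spectrum contains a slice of a filled Julia set in $\C^2$, and conjectured equality. Caprio \cite{Ca} obtained the corresponding inclusion on $\ell^\infty(\Z_+)$ for variable probabilities. Machines on Bratteli diagrams were defined by Caprio, Messaoudi and Valle \cite{CMV}. For diagrams with a fixed number of vertices per level, they related the spectrum on $\ell^\infty(\Z_+)$ to Julia sets in several variables.

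\medskip

Here the spectrum is determined with no restriction on the underlying system. Let $T$ be a minimal homeomorphism of a Cantor set $X$, and let
\[
X=B_0\supseteq B_1\supseteq B_2\supseteq\cdots
\]
be non-empty clopen sets such that the shortest return time to $B_r$ tends to infinity. Write $T_r$ for the first return map to $B_r$, and $d_r(y)$ for the first return time of $y\in B_r$ to $B_r$ under $T_{r-1}$. Fix continuous functions $p_r:B_{r-1}\to(0,1]$, $r\ge1$. The machine tries to move from $x$ to $Tx$, and $p_r$ is the probability that its $r$-th step succeeds. Let $S$ be its transition operator, and let $\pi(x)$ be the probability that no step fails; see Section \ref{sec:def} for the precise definitions.

The compositions $\tilde f_r(\lambda)$ are replaced by continuous functions $F_r=F_r(\lambda,\cdot)$ on $B_r$, defined by
\begin{equation}\label{eq:F}
F_0=\lambda,\qquad \iota_r=\frac{F_{r-1}-(1-p_r)}{p_r},\qquad F_r(y)=\prod_{j=0}^{d_r(y)-1}\iota_r\bigl(T_{r-1}^jy\bigr).
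\end{equation}
They give rise to the two sets
\[
\cE=\Bigl\{\lambda\in\C:\ \sup_r\min_{B_r}|F_r|<\infty\Bigr\},\qquad
\cA=\Bigl\{\lambda\in\C:\ \lim_{r\to\infty}\max_{B_r}|F_r|=0\Bigr\}.
\]
For Cantor numeration one has $F_r=\tilde f_r(\lambda)$, so $\cE$ has its previous meaning.

The main theorem assumes that $\pi$ is continuous and, for exponents $q<\infty$, that the summability condition \eqref{eq:sum} holds. \textit{Both assumptions are automatic when each $p_r$ is a constant, as in \cite{CMTV}, and in that case $\min\pi=\prod p_r$.}

\begin{theorem}\label{thm:main}
Under these assumptions, let $1\le q\le\infty$ and set
\[
\Sigma=\begin{cases}\cE&\text{if }\min\pi=0,\\ \cE\setminus\cA&\text{if }\min\pi>0.\end{cases}
\]
\begin{enumerate}
\item On $\cC(X)$, and on $L^q(\mu)$ for every $T$-invariant probability measure $\mu$,
\[
\sigma(S)=\sigma_{ap}(S)=\sigma_{ess}(S)=\Sigma .
\]
\item On $c_0(\Z_+)$ and $\ell^q(\Z_+)$, one has $\sigma(S)=\sigma_{ap}(S)=\cE$ and $\sigma_{ess}(S)=\Sigma$. For $\lambda\in\cE\setminus\Sigma$, the operator $S-\lambda$ is onto and has a one-dimensional kernel.
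\end{enumerate}
\end{theorem}

Thus the spectrum on $X$ is always the essential spectrum on $\Z_+$. This accounts for the different answers obtained in \cite{MV} and \cite{CMTV} in the transient case.

The next question is whether $\cE\setminus\cA=\partial\cE$. Besides Cantor numeration, we consider the \textit{second-order machines} of Example \ref{ex:second}. They have incidence matrices $\left(\begin{smallmatrix}k_r&l_r\\1&0\end{smallmatrix}\right)$ with $k_r,l_r\ge1$, and probabilities $(p_r)_{r\ge0}$. They always satisfy the assumptions of Theorem \ref{thm:main}, and for them \eqref{eq:F} reduces to
\begin{equation}\label{eq:u}
u_0=h_0(\lambda),\qquad u_1=h_1(\lambda),\qquad u_{r+1}=h_{r+1}\bigl(u_r^{k_r}u_{r-1}^{l_r}\bigr).
\end{equation}
Ostrowski numeration is the case $l_r=1$, and Fibonacci numeration is the case $k_r=l_r=1$.

\begin{theorem}\label{thm:boundary}
The following statements hold, with no boundedness assumption on $(d_r)$ or $(k_r)$.
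\begin{enumerate}
\item For every Cantor system of numeration, and for every second-order machine with $l_r\le k_r$ for all $r$,
\[
\Sigma=\begin{cases}\cE&\text{if }\prod p_r=0,\\ \partial\cE&\text{if }\prod p_r>0.\end{cases}
\]
\item For every Cantor system of numeration, $\sigma_{pt}(S)=\bigcup_{r\ge1}\tilde f_r^{-1}\{1\}$ on $\cC(\Z_{\od})$ and on all the $L^q$ spaces of Haar measure.
\item There is a second-order machine with $\prod p_r>0$ for which $\Sigma$ contains the disc $\{|\lambda|\le1/2\}$. In particular, $\Sigma\ne\partial\cE$ for this machine.
\end{enumerate}
\end{theorem}

Points (1) and (2) contain the spectral assertions of \cite[Theorem 1.1]{CMTV} and remove the restriction on $\od$. Point (3) shows that $\cE\setminus\cA$ cannot be replaced by $\partial\cE$ in Theorem \ref{thm:main}. The question and the conjecture mentioned above are settled as follows.

\begin{corollary}\label{cor}
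\begin{enumerate}
\item The operator $S$ is never supercyclic on $\cC(X)$. In particular, none of its scalar multiples is hypercyclic.
\item For a second-order machine with $l_r\le k_r$ for all $r$ and $\inf p_r>0$, the spectrum on $c_0(\Z_+)$, $c(\Z_+)$ and $\ell^q(\Z_+)$, $1\le q\le\infty$, is $\{\lambda:(u_r(\lambda))_{r\ge0}\text{ is bounded}\}$. In particular, the conjecture of \cite[Section 3]{EM} on the Fibonacci machine is true.
\end{enumerate}
\end{corollary}

Point (1) supersedes \cite[Corollary 1.2]{CMTV}. It needs no spectral information and is an instance of a theorem of Ansari and Bourdon \cite{AB} on power-bounded operators; a direct proof is included.

The argument of \cite{KT,CMTV} applies the spectral mapping theorem to a polynomial in $S$, and depends on all towers of a level having the same height. We use a Schur complement instead, as is customary for self-similar operators \cite{BG}. It reduces $S-\lambda$ to a small perturbation of a weighted shift, to which a scalar version of the dichotomy argument of Sacker and Sell \cite{SS} applies (see also \cite{CL}). The products that appear in the reduction extend the eigenvector formulas of \cite{KT,MS,MV,CMV}. The second-order case of Theorem \ref{thm:boundary}(1) uses the Lyapunov--Perron method from stable manifold theory.

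\medskip

Section \ref{sec:def} defines the machine and presents the examples. Section \ref{sec:proof} proves the results above, except for two lemmas on linear recurrences, which are proved in Section \ref{sec:app} (Appendix).

\section{Definition of the Stochastic Adding Machine}\label{sec:def}

The visits to $B_r$ cut every orbit into finite segments, called \textit{towers of level $r$}. The tower with bottom $y\in B_r$ has top $t_ry=T^{-1}T_ry$. The bottom of the tower containing $x$ is denoted by $\beta_rx$. By minimality and compactness, the return time to $B_r$ is bounded and locally constant, and $T_r$ is a minimal homeomorphism of $B_r$. The map $t_r:B_r\to T^{-1}B_r$ is a homeomorphism, with inverse $\beta_r$. Both $t_r$ and $T_r$ are piecewise powers of $T$, so they preserve every $T$-invariant measure.

The \textit{counter} of $x$ is $s_x=\inf\{r\ge1:Tx\notin B_r\}\le\infty$. Starting from $x$, the machine performs the steps $1\le r\le s_x$ in turn, and step $r$ succeeds with probability $p_r(\beta_{r-1}x)$. If the first failure occurs at step $r$, the output is $\beta_{r-1}x$. If there is no failure, the output is $Tx$. Put
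\[
\pi_r(x)=\prod_{j=1}^{\min(r,s_x)}p_j(\beta_{j-1}x),\qquad \pi=\lim_{r\to\infty}\pi_r,\qquad w_r=\pi_r-\pi_{r+1}\qquad(r\ge0).
\]
The functions $\pi_r$ are continuous and positive, and $w_r\ge0$ vanishes outside $T^{-1}B_r$. The \textit{transition operator} is
\begin{equation}\label{eq:S}
(Sg)(x)=\pi(x)g(Tx)+\sum_{r\ge0}w_r(x)g(\beta_rx).
\end{equation}
Fix $x_0\in\bigcap_rB_r$ and identify $n\in\Z_+$ with $T^nx_0$. This copy of $\Z_+$ is a union of towers of each level, so \eqref{eq:S} also acts on sequences.

From now on, $\cX$ is one of the spaces in Theorem \ref{thm:main}, and $q$ is its exponent, with $q=\infty$ for $\cC(X)$ and $c_0(\Z_+)$. It is assumed that $\pi$ is continuous and, if $q<\infty$, that
\begin{equation}\label{eq:sum}
\sum_{r\ge0}\|w_r\|_\infty<\infty .
\end{equation}
Condition \eqref{eq:sum} itself implies that $\pi$ is continuous. It holds for constant $p_r$, because then $\|w_r\|_\infty=p_1\cdots p_r(1-p_{r+1})$. Set
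\[
\eta_r=2\|\pi_r-\pi\|_\infty\quad\text{if }q=\infty,\qquad \eta_r=2\sum_{m\ge r}\|w_m\|_\infty\quad\text{if }q<\infty .
\]
In both cases $2\|\pi_r-\pi\|_\infty\le\eta_r$, and $\eta_r\to0$ by Dini's theorem or by \eqref{eq:sum}. Hence the series \eqref{eq:S} converges in operator norm, and $S$ is bounded on $\cX$.

\begin{example}[Cantor numeration]
Take $X=\Z_{\od}$, $Tx=x+1$ and constant $p_r$, and let $B_r$ consist of the points whose first $r$ digits vanish. Then \eqref{eq:S} is the operator of \cite{CMTV}.
\end{example}

\begin{example}[Bratteli diagrams]\label{ex:BV}
Consider a simple ordered Bratteli diagram with infinite path space $X_B$. If it has one minimal and one maximal path, let $X=X_B$, let $T$ be the Vershik map, and let $B_r$ be the set of paths whose first $r$ edges are minimal. Every minimal Cantor system is conjugate to such a map \cite{HPS}.

For an arbitrary order, let $\omega_0,\omega_1,\dots$ be the forward Vershik orbit of a minimal path. By simplicity, this sequence is uniformly recurrent under the shift. The limits of its translates therefore form a minimal Cantor system $X\subseteq X_B^{\Z}$ for the shift $T$, which contains a point $x_0$ extending $(\omega_n)_{n\ge0}$. The sets $B_r$ are defined as before, using the coordinate of index $0$.

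For constant $p_r$, the function $F_r$ has one value $F_{r,v}$ for each vertex $v$ of level $r$. If $M_r$ is the incidence matrix, then $F_{r,v}=\prod_{v'}h_r(F_{r-1,v'})^{M_r(v,v')}$. When all row sums exceed one, this is the machine of \cite{CMV}.
\end{example}

\begin{example}[Second-order machines]\label{ex:second}
Apply Example \ref{ex:BV} to the following diagram, in which towers have two types. A tower of level $r\ge1$ and type 1 consists of $k_r$ towers of type 1 followed by $l_r$ towers of type 2, all of level $r-1$. A tower of level $r$ and type 2 is a single tower of level $r-1$ and type 1.

Given numbers $p_r\in(0,1]$, $r\ge0$, let step $r$ succeed with probability $p_r$ on the towers of level $r-1$ and type 1. On those of type 2, it succeeds with probability $p_0$ if $r=1$. For $r\ge2$ no carry is involved there, and it succeeds with probability $1$. In the notation \eqref{eq:u},
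\begin{equation}\label{eq:Fu}
F_r=u_r^{k_r}u_{r-1}^{l_r}\ \text{ on type 1},\qquad F_r=u_r\ \text{ on type 2}\qquad(r\ge1).
\end{equation}

Let $P_r$ be the value of $\pi_r$ at the top of a tower of level $r$ and type 1. Then $P_0=1$, $P_1=p_0$ and $P_{r+2}=p_{r+1}P_r$. Hence $\|w_r\|_\infty=P_r-P_{r+2}$ for $r\ge1$, and \eqref{eq:sum} holds. Moreover,
\[
\prod_{r\ge0}p_r\le\min\pi\le\inf_rP_r=\min\Bigl(\prod_{j\ge0}p_{2j},\ \prod_{j\ge0}p_{2j+1}\Bigr),
\]
so $\min\pi=0$ if and only if $\prod p_r=0$.

For $k_r=l_r=1$, the machine of \cite{MS,EM} has $p_2=1$ and $p_r=p$ for $r\ne2$. The machines of \cite{Ca} have $p_{2j}=p_{2j+1}$ for all $j$.
\end{example}

The sets $\sigma_{pt}(S)$, $\sigma_{ap}(S)$ and $\sigma_{ess}(S)$ consist of those $\lambda$ for which $S-\lambda$ fails to be injective, bounded below and Fredholm, respectively. The operator is \textit{hypercyclic} if some orbit is dense, and \textit{supercyclic} if the scalar multiples of the points of some orbit form a dense set.

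\section{Proof of the main results}\label{sec:proof}

The operator theory is contained in the following proposition, which is valid for every system and every space $\cX$. It is proved in Section \ref{sec:prop}. The two theorems and the corollary are then treated in Sections \ref{sec:main}--\ref{sec:cor}.

\begin{proposition}\label{prop}
\begin{enumerate}
\item One has $\cE=\{\lambda:\min|F_r|\le1\text{ for all }r\ge0\}$, which is a compact subset of the closed unit disc. If $\lambda\notin\cE$, then $S-\lambda$ is invertible.
\item If $\min\pi>0$, there is an index $r_0$, independent of $\lambda$, with the following property. If $\max|F_r|\le1/2$ for some $r\ge r_0$, then $S-\lambda$ is invertible when $\cX$ is $\cC(X)$ or $L^q(\mu)$, and it is onto with a one-dimensional kernel when $\cX$ is a sequence space.
\item If $\lambda\in\cE$ and $S-\lambda$ is bounded below on a subspace of finite codimension, then $\min\pi>0$ and $\lambda\in\cA$.
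\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}\label{sec:prop}

Fix $\lambda\in\C$. Let $\cX_r$ be the space of restrictions to $B_r$ of elements of $\cX$; measures are restricted without normalization. Put $\alpha_r=\pi_r\circ t_r$, a continuous function from $B_r$ to $(0,1]$. Define operators on $\cX_r$ by $U_rg=g\circ T_r$, $D_r=\alpha_r(U_r-F_r)$ and
\begin{equation}\label{eq:L}
(L_rg)(y)=\pi(x)g(T_ry)+\sum_{m\ge r}w_m(x)g(\beta_mx)-\pi_r(x)F_r(y)g(y),\qquad x=t_ry .
\end{equation}
Since $\pi=\pi_r-\sum_{m\ge r}w_m$, one has
\[
(L_r-D_r)g(y)=\sum_{m\ge r}w_m(x)\bigl(g(\beta_mx)-g(Tx)\bigr).
\]
The maps $\beta_m$ and $T$ are injective and measure-preserving on $T^{-1}B_m$, which contains the support of $w_m$. Therefore
\begin{equation}\label{eq:LD}
\|L_r-D_r\|\le\eta_r .
\end{equation}

Next, define bounded extension operators $J_r:\cX_r\to\cX$ by $J_0=I$ and $J_rg=J_{r-1}\hat g$, where
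\[
\hat g\bigl(T_{r-1}^ky\bigr)=g(y)\prod_{j=0}^{k-1}\iota_r\bigl(T_{r-1}^jy\bigr)\qquad(y\in B_r,\ 0\le k<d_r(y)).
\]
Then $J_rg=g$ on $B_r$, so $\|J_rg\|\ge\|g\|$. The following lemma identifies $L_r$ as a Schur complement of $S-\lambda$.

\begin{lemma}\label{lem:schur}
The function $(S-\lambda)J_rg$ vanishes outside $T^{-1}B_r$, and its value at $t_ry$ is $(L_rg)(y)$. This holds for $g\in\cX_r$, and pointwise for every bounded $g$. Moreover, $\ker(S-\lambda)=J_r(\ker L_r)$, and $S-\lambda$ is onto if and only if $L_r$ is onto.
\end{lemma}

\begin{proof}
For $r=0$, the first assertion is \eqref{eq:S}. Assume it for $r-1$. It remains to compute $L_{r-1}\hat g$ at $z=T_{r-1}^ky$, where $y\in B_r$ and $0\le k<d_r(y)$. For $x=t_{r-1}z$, one has $\pi_r(x)=\pi_{r-1}(x)p_r(z)$, and hence
\[
w_{r-1}(x)-\pi_{r-1}(x)F_{r-1}(z)=-\pi_r(x)\iota_r(z).
\]
It follows that
\[
(L_{r-1}\hat g)(z)=\pi(x)\hat g(T_{r-1}z)+\sum_{m\ge r}w_m(x)g(\beta_mx)-\pi_r(x)\iota_r(z)\hat g(z).
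\]
If $k<d_r(y)-1$, then $s_x=r$. In this case the sum vanishes, $\pi(x)=\pi_r(x)$ and $\hat g(T_{r-1}z)=\iota_r(z)\hat g(z)$, so the expression is zero. If $k=d_r(y)-1$, then $x=t_ry$ and $\iota_r(z)\hat g(z)=F_r(y)g(y)$, which gives \eqref{eq:L}.

Now write $\cX=J_r\cX_r\oplus\{f:f|_{B_r}=0\}$. Split the target space according to the partition of $X$ into $T^{-1}B_r$ and its complement. After identifying $T^{-1}B_r$ with $B_r$, the first assertion shows that
\[
S-\lambda=\begin{pmatrix}L_r&*\\0&Q\end{pmatrix}.
\]
It suffices to prove that $Q$ is bijective. Let $x\notin T^{-1}B_r$. Then $((S-\lambda)f)(x)$ is the sum of $\pi_r(x)f(Tx)$ and a combination of values of $f$ at points at or below $x$ in the same tower of level $r$. Thus the equation $Qf=h$ determines $f$ successively up each tower, starting from the value $0$ at the bottom. The heights are bounded and locally constant, the coefficients are continuous, and $\min\pi_r>0$. So this unique solution belongs to $\cX$.
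\end{proof}

\begin{proof}[Proof of Point (1)]
Suppose that $\min|F_n|>1$ for some $n$. By induction, for every $r>n$,
\begin{equation}\label{eq:escape}
|\iota_r|\ \ge\ 1+\frac{|F_{r-1}|-1}{p_r}\ \ge\ |F_{r-1}|\ >\ 1 .
\end{equation}
Hence $|F_r(y)|\ge(\min|F_n|)^N$, where $N$ is the number of towers of level $n$ in the tower of level $r$ over $y$. Since $N\to\infty$ uniformly in $y$, it follows that $\lambda\notin\cE$. This proves the formula for $\cE$. Compactness follows because $\min|F_r|$ is continuous in $\lambda$ and $F_0=\lambda$.

For the same $\lambda$, let $r>n$, $y\in B_r$ and $z=T_{r-1}^{d_r(y)-1}y$. Then $\alpha_r(y)=\alpha_{r-1}(z)p_r(z)$ and $|F_r(y)|\ge|\iota_r(z)|$. By \eqref{eq:escape},
\[
\alpha_r(y)\bigl(|F_r(y)|-1\bigr)\ge\alpha_{r-1}(z)\bigl(|F_{r-1}(z)|-1\bigr).
\]
So there is $\delta>0$ with $\alpha_r(|F_r|-1)\ge\delta$ for all $r\ge n$. In particular, $|\alpha_rF_r|\ge\delta$ and $|F_r|\ge1+\delta$. Thus $D_r=-\alpha_rF_r(I-F_r^{-1}U_r)$ has an inverse of norm at most $(1+\delta)/\delta^2$. By \eqref{eq:LD}, $L_r$ is invertible for large $r$, and Lemma \ref{lem:schur} applies.
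\end{proof}

\begin{proof}[Proof of Point (2)]
Choose $r_0$ so that $\eta_r<\frac12\min\pi$ for $r\ge r_0$. If $r\ge r_0$ and $\max|F_r|\le1/2$, then \eqref{eq:LD} gives $\alpha_r^{-1}L_r=U_r+R$ with $\|R\|<1$. For $\cC(X)$ and $L^q(\mu)$, the operator $U_r$ is an invertible isometry, so $L_r$ is invertible.

For the sequence spaces, $U_r$ is the backward shift. If $V$ is the forward shift, then $(U_r+R)V=I+RV$ is invertible. Hence $L_r$ maps the hyperplane $V\cX_r$ bijectively onto $\cX_r$. In both cases, Lemma \ref{lem:schur} gives the conclusion.
\end{proof}

For Point (3), the operator $D_r$ is studied along single orbits. Given $r$ and $y\in B_r$, write $y_k=T_r^ky$ and
\[
(D_r^y\xi)_k=\alpha_r(y_k)\bigl(\xi_{k+1}-F_r(y_k)\xi_k\bigr).
\]
For any two sequences $\theta$ and $\xi$,
\begin{equation}\label{eq:leibniz}
\bigl(D_r^y(\theta\xi)\bigr)_k=\theta_k(D_r^y\xi)_k+\alpha_r(y_k)(\theta_{k+1}-\theta_k)\xi_{k+1}.
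\end{equation}
The next lemma, proved in the appendix, says that a lower bound for these operators allows all finite sequences to be controlled from the same end.

\begin{lemma}\label{lem:dichotomy}
Fix $r$ and $C\ge1$. Suppose that $\|\xi\|_\infty\le C\|D_r^y\xi\|_\infty$ for all $y\in B_r$ and $\xi\in\ell^\infty(\Z)$. Then one of the following alternatives holds simultaneously for all $y\in B_r$, all $N\ge1$ and all $\xi_0,\dots,\xi_N$, where $\Delta=\max_{0\le k<N}|(D_r^y\xi)_k|$:
\begin{enumerate}
\item[(a)] $\min\alpha_r\ge1/C$ and $\max_k|\xi_k|\le C(|\xi_0|+\Delta)$;
\item[(b)] $\max_k|\xi_k|\le C(|\xi_N|+\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Point (3)]
Suppose that $\|(S-\lambda)f\|\ge2c\|f\|$ on a subspace of finite codimension, with $c>0$. Lemma \ref{lem:schur} gives $\|L_rg\|=\|(S-\lambda)J_rg\|$. By \eqref{eq:LD}, for every $r$ with $\eta_r\le c$, there is therefore a subspace $\mathcal Y_r\subseteq\cX_r$ of finite codimension on which $\|D_rg\|\ge c\|g\|$. Only such $r$ are considered below.

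\medskip\noindent\textbf{Part 1: A uniform bound along orbits.}
Let $y\in B_r$, and let $\xi$ be supported in $\{1,\dots,N\}$. Choose a clopen neighborhood $O\subseteq B_r$ of $y$ such that $O,T_rO,\dots,T_r^NO$ are disjoint. Given $\varphi\in\cX_r$ supported in $O$, set $g(T_r^kz)=\xi_k\varphi(z)$ for $z\in O$ and $1\le k\le N$, and $g=0$ elsewhere. For the sequence spaces, $z$ ranges over the infinite set $O\cap\Z_+$. Then
\[
\|g\|=\|\xi\|_q\|\varphi\|,\qquad \|D_rg\|\le\sup_{z\in O}\|D_r^z\xi\|_q\,\|\varphi\|.
\]
The functions $\varphi$ form an infinite-dimensional space; for $L^q(\mu)$, this is because $\mu$ has full support and no atoms. So $g\in\mathcal Y_r$ for some $\varphi\ne0$. Shrinking $O$ yields
\[
\|D_r^y\xi\|_q\ge c\|\xi\|_q .
\]
By translation, this holds for all finitely supported $\xi$, and by density for all $\xi\in\ell^1(\Z)$.

Now let $\xi$ be bounded, fix $j\in\Z$, and put $\theta_k=(1+c/2)^{-|k-j|}$. Since $|\theta_{k+1}-\theta_k|\le(c/2)\theta_{k+1}$, relation \eqref{eq:leibniz} gives
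\[
c\|\theta\xi\|_q\le\|\theta\|_1\|D_r^y\xi\|_\infty+\tfrac c2\|\theta\xi\|_q .
\]
As $|\xi_j|\le\|\theta\xi\|_q$, the hypothesis of Lemma \ref{lem:dichotomy} holds with $C=\max(1,2\|\theta\|_1/c)$. This constant does not depend on $r$.

\medskip\noindent\textbf{Part 2: Approximate solutions on a tall tower.}
Let $m>r$ and $y\in B_m$, and let $N$ be the first return time of $y$ to $B_m$ under $T_r$. Let $f$ be the restriction of $J_m1$ to $B_r$, so that $J_rf=J_m1$. Set
\[
\xi_k=f(y_k)\quad(0\le k<N),\qquad\xi_N=F_m(y),\qquad M=\max_{0\le k\le N}|\xi_k|.
\]
Note that $\xi_0=1$. We claim that, for $0\le k<N$ and $x=t_ry_k$,
\begin{equation}\label{eq:tower}
\pi_m(x)\xi_{k+1}+\sum_{j=r}^{m-1}w_j(x)f(\beta_jx)=\pi_r(x)F_r(y_k)\xi_k .
\end{equation}
Indeed, Lemma \ref{lem:schur} gives $(L_rf)(y_k)=((S-\lambda)J_m1)(x)$. If $k<N-1$, this is zero and $s_x\le m$, so \eqref{eq:tower} follows from \eqref{eq:L}. If $k=N-1$, it equals $(L_m1)(y)=\pi_m(x)(1-\xi_N)$. Since $f=1$ on $B_m$, the terms of $(L_rf)(y_k)$ with coefficients $\pi(x)$ and $w_j(x)$, $j\ge m$, add up to $\pi_m(x)$. Cancelling them gives \eqref{eq:tower} again.

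Each $f(\beta_jx)$ in \eqref{eq:tower} is one of $\xi_0,\dots,\xi_k$. Therefore
\[
|(D_r^y\xi)_k|=\Bigl|\sum_{j=r}^{m-1}w_j(x)\bigl(\xi_{k+1}-f(\beta_jx)\bigr)\Bigr|\le\eta_rM .
\]
By \eqref{eq:leibniz}, if $\theta_k=k/N$ or $\theta_k=1-k/N$, then $|(D_r^y(\theta\xi))_k|\le(\eta_r+1/N)M$.

\medskip\noindent\textbf{Part 3: Conclusion.}
Fix $r$ with $4C^2\eta_r<1$. As $m\to\infty$, one has $N\to\infty$ uniformly in $y\in B_m$.

Suppose that alternative (b) holds. Applied to $\xi$, it gives $M\le2C|F_m(y)|$. Applied to $(1-k/N)\xi_k$, it then gives
\[
1\le2C^2(\eta_r+1/N)\,|F_m(y)|.
\]
Hence $\min|F_m|>1$ for large $m$, contrary to $\lambda\in\cE$.

So (a) holds for all large $r$. Applied to $\xi$, it gives $M\le2C$. Applied to $(k/N)\xi_k$, it gives
\[
|F_m(y)|\le2C^2(\eta_r+1/N).
\]
Letting $m\to\infty$ and then $r\to\infty$ shows that $\lambda\in\cA$. Finally, $\alpha_r\ge1/C$ for all large $r$, so $\pi(x)\ge1/C$ whenever $s_x=\infty$. At all other points, $\pi$ is a finite product of positive numbers. By continuity, $\min\pi>0$.
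\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

An operator that is Fredholm or bounded below is bounded below on a subspace of finite codimension. Hence Proposition \ref{prop}(3) gives $\Sigma\subseteq\sigma_{ap}(S)\cap\sigma_{ess}(S)$ on every space $\cX$. Proposition \ref{prop}(1) gives $\sigma(S)\subseteq\cE$. Finally, if $\lambda\in\cE\setminus\Sigma$, then $\min\pi>0$ and $\lambda\in\cA$, and Proposition \ref{prop}(2) describes $S-\lambda$ as stated. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:boundary}}\label{sec:boundary}

The definition of $\cE$ controls only the smallest value of $|F_r|$. When $l_r\le k_r$, this suffices to bound the whole sequence \eqref{eq:u}. For the Fibonacci recursion, the set of bounded orbits was studied in \cite{EBMS,Ca}.

\begin{lemma}\label{lem:bounded}
Consider a second-order machine with $l_r\le k_r$ for all $r$ and $K:=2/\inf p_r<\infty$. Then $|u_r|\le K$ on $\cE$ for all $r$. Consequently, $\cE=\{\lambda:(u_r(\lambda))_r\text{ is bounded}\}$.
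\end{lemma}

\begin{proof}
Let $\lambda\in\cE$. Since $|\lambda|\le1$, the bound holds for $r=0,1$. Suppose that $r\ge2$ is the first index with $A:=|u_r|>K$. Then $|u_{r+1}|\le1$, since otherwise \eqref{eq:Fu} would give $\min|F_{r+1}|>1$. By \eqref{eq:u}, $|u_r^{k_r}u_{r-1}^{l_r}|\le1$, and so $|u_{r-1}|\le1/A$. Using \eqref{eq:u} again,
\[
1<p_rA-(1-p_r)\le|u_{r-1}|^{k_{r-1}}|u_{r-2}|^{l_{r-1}}\le\bigl(|u_{r-2}|/A\bigr)^{l_{r-1}} .
\]
Thus $|u_{r-2}|>A$, contrary to the choice of $r$. Conversely, if $(u_r)$ is bounded, then $\lambda\in\cE$ by \eqref{eq:Fu}.
\end{proof}

The following estimate is also needed. Its proof is in the appendix.

\begin{lemma}\label{lem:linear}
Let $1\le l_r\le k_r$. Let $(z_r)_{r\ge r_0}$ be a bounded sequence in a normed space such that $z_{r+1}=k_rz_r+l_rz_{r-1}+e_r$ for $r>r_0$. Then
\[
\sup_{r\ge r_0}\|z_r\|\le\|z_{r_0}\|+3\sum_{r>r_0}\|e_r\|.
\]
\end{lemma}

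\begin{proof}[Proof of Point (1)]
In both families, $\min\pi=0$ if and only if $\prod p_r=0$. So only the case $\prod p_r>0$ needs proof. Put $\e_r=1-p_r$; then $\sum\e_r<\infty$.

\medskip\noindent\textbf{Part 1: Reduction to empty interior.}
By Theorem \ref{thm:main}(2), $\cA$ is the set of $\lambda$ for which $S-\lambda$ is Fredholm of index one on $\ell^\infty(\Z_+)$. It is therefore open, and $\cA\subseteq\inter\cE$.

Suppose that $\inter\Sigma=\emptyset$, and let $W$ be a component of $\inter\cE$. The polynomials $\tilde f_r$, respectively $u_r$, are uniformly bounded on $W$, by Proposition \ref{prop}(1) and Lemma \ref{lem:bounded}. They tend to $0$ on the non-empty open set $W\cap\cA$. By Vitali's theorem they tend to $0$ on $W$, so $W\subseteq\cA$. Hence $\cA=\inter\cE$ and $\Sigma=\partial\cE$.

It remains to prove that $\inter\Sigma=\emptyset$. By Proposition \ref{prop}(2) and Theorem \ref{thm:main}(1), for every sufficiently large $r_0$,
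\begin{equation}\label{eq:half}
\max|F_r|>1/2\qquad\text{for all }\lambda\in\Sigma\text{ and }r\ge r_0 .
\end{equation}

\medskip\noindent\textbf{Part 2: Cantor numeration.}
Take $r_0$ so that, in addition, $\e_r\le1/6$ for $r\ge r_0$. Suppose that $\Sigma$ contains an open disc. On this disc, for $r\ge r_0$, one has $1/2<|\tilde f_r|\le1$ and
\[
\Bigl|\frac{\tilde f_{r+1}'}{\tilde f_{r+1}}\Bigr|=\frac{d_{r+1}|\tilde f_r'|}{|\tilde f_r-\e_{r+1}|}\ge\frac32\,\Bigl|\frac{\tilde f_r'}{\tilde f_r}\Bigr|.
\]
By Cauchy's estimate, these logarithmic derivatives are bounded in $r$ at each point of the disc. So $\tilde f_{r_0}'$ vanishes on the disc, which is impossible for a non-constant polynomial.

\medskip\noindent\textbf{Part 3: Second-order machines.}
We shall find $\rho>0$ such that $\Sigma$ contains the open disc of radius $\rho$ about each of its interior points. Since $\Sigma$ is bounded, this forces $\inter\Sigma=\emptyset$.

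Take $K$ from Lemma \ref{lem:bounded}, and choose $r_0$ in \eqref{eq:half} so that $17K^2\sum_{r>r_0}\e_r\le1/6$. If $\lambda\in\cE$ and $|u_r|\le1/(2K)$, both values in \eqref{eq:Fu} have modulus at most $1/2$, because $l_r\le k_r$. Hence
\begin{equation}\label{eq:annulus}
\frac1{2K}<|u_r|\le K\qquad\text{on }\Sigma,\text{ for }r\ge r_0 .
\end{equation}
For $\lambda_0\in\Sigma$ and $r\ge r_0$, consider the germ
\[
z_r(\lambda)=\log\frac{u_r(\lambda)}{u_r(\lambda_0)}=\sum_{j\ge1}z_{r,j}(\lambda-\lambda_0)^j .
\]
By \eqref{eq:annulus} and uniform continuity, there is $\rho>0$, independent of $\lambda_0\in\Sigma$, such that $z_{r_0}$ is holomorphic and bounded by $1/4$ on $|\lambda-\lambda_0|<2\rho$. Cauchy's estimates give $\sum_j|z_{r_0,j}|\rho^j\le1/4$.

For $r>r_0$, the recursion \eqref{eq:u} becomes the identity of germs
\begin{equation}\label{eq:z}
z_{r+1}=k_rz_r+l_rz_{r-1}-\phi_{r+1}(z_{r+1}),
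\end{equation}
where
\[
\phi_r(z)=\log\frac{1+\gamma_re^{-z}}{1+\gamma_r},\qquad\gamma_r=\frac{\e_r}{p_ru_r(\lambda_0)},\qquad|\gamma_r|\le K^2\e_r\le\frac1{102}.
\]
One has $\phi_r(0)=0$ and $|\phi_r(z)|\le2(e^2+1)|\gamma_r|\le17K^2\e_r$ for $|z|\le2$. So the moduli of the Taylor coefficients of $\phi_r$ add up to at most $17K^2\e_r$.

Now let $\lambda_0\in\inter\Sigma$. By \eqref{eq:annulus}, the functions $z_r$ are holomorphic, with uniformly bounded real parts, on some disc about $\lambda_0$. The Borel--Carath\'eodory inequality shows that $\sup_r|z_{r,j}|<\infty$ for each $j$. Fix $n\ge1$. For $s>0$, equip the power series modulo $(\lambda-\lambda_0)^{n+1}$ with the submultiplicative norm
\[
\Bigl\|\sum_ja_j(\lambda-\lambda_0)^j\Bigr\|_s=\sum_{j\le n}|a_j|s^j .
\]
The function $Z(s)=\sup_{r\ge r_0}\|z_r\|_s$ is a supremum of polynomials in $s$ with bounded degree, bounded coefficients and no constant term. It is thus finite and continuous, and it tends to $0$ as $s\to0$.

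If $s\le\rho$ and $Z(s)\le1$, then $\|\phi_r(z_r)\|_s\le17K^2\e_rZ(s)$ for $r>r_0$. Lemma \ref{lem:linear}, applied to \eqref{eq:z}, gives $Z(s)\le\frac14+\frac12Z(s)$, that is, $Z(s)\le1/2$. So $Z$ takes no value in $(1/2,1]$ on $(0,\rho]$, and continuity yields $Z(\rho)\le1/2$.

Since $n$ is arbitrary, every series $z_r$ converges and is bounded by $1/2$ on $|\lambda-\lambda_0|<\rho$. By the identity theorem, $u_r=u_r(\lambda_0)e^{z_r}$ on this disc. There the sequence $(u_r)$ is bounded and does not tend to $0$. By \eqref{eq:Fu}, the disc lies in $\cE\setminus\cA=\Sigma$.
\end{proof}

\begin{proof}[Proof of Point (2)]
By \eqref{eq:L}, $L_n1=\alpha_n(1-\tilde f_n(\lambda))$. If $\tilde f_n(\lambda)=1$, Lemma \ref{lem:schur} shows that $J_n1$ is a continuous eigenfunction.

For the converse, let $\tau_r$ add $1$ to the first $r$ digits, modulo $d_1\cdots d_r$, and leave the other digits unchanged; $\tau_0$ is the identity. Then \eqref{eq:S} reads
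\[
Sg=\sum_{r\ge0}p_1\cdots p_r(1-p_{r+1})\,g\circ\tau_r+\Bigl(\prod_{r\ge1}p_r\Bigr)g\circ T .
\]
Each of the maps $\tau_r$ and $T$ preserves Haar measure and permutes the cylinders of length $n$. So $S$ commutes with the conditional expectation $E_n$ on the first $n$ digits. Let $g\ne0$ be an integrable eigenfunction for $\lambda$, and choose $n\ge1$ with $E_ng\ne0$. Then $E_ng$ is a continuous eigenfunction which is constant on $B_n$. By Lemma \ref{lem:schur}, this constant is a non-zero element of $\ker L_n$. Hence $\tilde f_n(\lambda)=1$.
\end{proof}

\begin{proof}[Proof of Point (3)]
Take $k_r=1$ for all $r$, $p_0=1$, $p_1=2^{-7}$ and, for $j\ge0$,
\[
l_{2j+1}=2^{j+4},\qquad l_{2j+2}=2,\qquad p_{2j+2}=1-2^{-j-3},\qquad p_{2j+3}=1 .
\]
Then $\prod p_r>0$. For $|\lambda|\le1/2$, we show by induction that
\begin{equation}\label{eq:example}
|u_{2j}|\le\tfrac12,\qquad2^{j+5}\le|u_{2j+1}|\le2^{2^{j+3}}\qquad(j\ge0).
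\end{equation}
This holds for $j=0$, since $u_0=\lambda$ and $u_1=128\lambda-127$. Assume it for $j$, and put $\e=2^{-j-3}$. Then
\[
\bigl|u_{2j+1}u_{2j}^{l_{2j+1}}\bigr|\le2^{-2^{j+3}}\le\frac\e2,\qquad\text{so}\qquad\frac\e2\le|u_{2j+2}|\le\frac{3\e}{2(1-\e)}\le\frac12 .
\]
Since $u_{2j+3}=u_{2j+2}u_{2j+1}^2$, it follows that $2^{j+6}\le|u_{2j+3}|\le2^{2^{j+4}}$. This proves \eqref{eq:example}. By \eqref{eq:Fu}, $\min|F_{2j}|\le1/2$ for all $j\ge1$. In view of \eqref{eq:escape}, no $n$ satisfies $\min|F_n|>1$, so $\lambda\in\cE$. Also $\max|F_{2j+1}|\to\infty$, so $\lambda\notin\cA$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{sec:cor}

\paragraph{Proof of Point (1).}
The operator $S$ is positive on $\cC(X)$, and $S1=1$. Hence $\|S\|=1$, and Krylov--Bogolyubov averaging gives a probability measure $\nu$ with $\nu(Sf)=\nu(f)$ for all $f$. Suppose that $g$ is a supercyclic vector. If $c_jS^{n_j}g\to f$, then $c_j\nu(g)\to\nu(f)$. Taking $f=1$ shows that $\nu(g)\ne0$. Now take $f\ne0$ with $\nu(f)=0$. Then $c_j\to0$, so $\|f\|\le\lim|c_j|\,\|g\|=0$, a contradiction.

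\paragraph{Proof of Point (2).}
For $c_0(\Z_+)$ and $\ell^q(\Z_+)$, combine Theorem \ref{thm:main}(2) with Lemma \ref{lem:bounded}. The space $c(\Z_+)$ is the direct sum of the invariant subspaces $c_0(\Z_+)$ and $\C\cdot1$. So the spectrum on it is $\cE\cup\{1\}=\cE$.

The conjecture of \cite{EM} states that, on these spaces, the spectrum of the Fibonacci machine is the set of $\lambda$ for which $(\lambda_1,\lambda)$ has a bounded orbit under $G(x,y)=(h(x)h(y),x)$. Here $h(z)=(z-1+p)/p$ and $\lambda_1=1-p+p\,h(\lambda)^2$. For this machine, $u_1=h(\lambda)$, $u_2=h(\lambda)^2=h(\lambda_1)$ and $u_{r+1}=h(u_ru_{r-1})$ for $r\ge2$. Therefore
\[
G^n(\lambda_1,\lambda)=\bigl(h^{-1}(u_{n+2}),h^{-1}(u_{n+1})\bigr)\qquad(n\ge0),
\]
and this orbit is bounded exactly when $(u_r)$ is. \hfill$\square$

\begin{remark}
Theorem \ref{thm:main} determines $\Sigma$ for every simple diagram, but we do not classify the diagrams for which $\Sigma=\partial\cE$ in the transient case. In particular, we do not know whether this holds for all stationary simple diagrams. The point spectrum on $\cC(X)$ is determined here only for Cantor numeration.
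\end{remark}

\section{Appendix}\label{sec:app}

It remains to prove Lemmas \ref{lem:dichotomy} and \ref{lem:linear}.

\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
Put $\Pi_k(y)=F_r(y_0)\cdots F_r(y_{k-1})$, with $\Pi_0=1$. Let $Y$ be the set of $y\in B_r$ for which $(\Pi_k(y))_{k\ge0}$ is bounded. For $y\in Y$, apply the hypothesis to the sequence equal to $\Pi_k(y)$ for $k\ge0$ and to $0$ for $k<0$. Its image under $D_r^y$ has the single non-zero entry $\alpha_r(y_{-1})$, so
\begin{equation}\label{eq:Pi}
1\le\sup_{k\ge0}|\Pi_k(y)|\le C\alpha_r(y_{-1})\le C .
\end{equation}
Thus $Y=\{y:\sup_k|\Pi_k(y)|\le C\}$ is closed. Clearly $T_r^{-1}Y\subseteq Y$. By minimality, $Y=B_r$ or $Y=\emptyset$.

\medskip\noindent\textbf{Case 1.} Let $Y=B_r$. Then \eqref{eq:Pi} gives $\min\alpha_r\ge1/C$. Extend $\xi_0,\dots,\xi_N$ by zero to the left, and by $\xi_{N+k}=\Pi_k(y_N)\xi_N$ to the right. The resulting sequence is bounded, and its image under $D_r^y$ has supremum norm at most $\max(|\xi_0|,\Delta)$. This proves (a).

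\medskip\noindent\textbf{Case 2.} Let $Y=\emptyset$. Then $F_r$ has no zeros. By compactness, there is $H$ such that every $y$ satisfies $|\Pi_k(y)|>1$ for some $1\le k\le H$. Any product $\Pi_k(y)$ splits into blocks of modulus greater than one and a remainder with fewer than $H$ factors. Hence
\[
|\Pi_k(y)|\ge\min\bigl(1,\min|F_r|\bigr)^H>0\qquad\text{for all }y\text{ and }k.
\]
Keep $\xi_0,\dots,\xi_{N-1}$, continue by zero to the right, and set $\xi_{-k}=\xi_0/\Pi_k(y_{-k})$ for $k\ge1$. The resulting sequence is bounded. Its image under $D_r^y$ has supremum norm at most $\Delta+|\xi_N|$, where $\xi_N$ is the original last term. Since $C\ge1$, this proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
By applying real linear functionals of norm one, it suffices to treat real sequences. Put $\Delta_r=\sum_{j\ge r}|e_j|$ and $\Delta=\Delta_{r_0+1}$, which may be assumed finite. We first show that
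\begin{equation}\label{eq:sign}
z_r\ge0\quad\Longrightarrow\quad z_{r+1}\le\Delta_{r+1}.
\end{equation}
Whenever $z_{j-1},z_j\ge0$, the recurrence gives
\[
z_{j+1}-\Delta_{j+1}\ge(z_j-\Delta_j)+z_{j-1}.
\]
Suppose that $z_r\ge0$ and $\delta:=z_{r+1}-\Delta_{r+1}>0$. By induction, $z_j\ge z_j-\Delta_j\ge\delta$ for all $j>r$. The same inequality then forces $z_j\to\infty$, contrary to boundedness. This proves \eqref{eq:sign}.

Let $r>r_0$. After changing all signs if necessary, $z_r\ge0$, and so
\[
k_r|z_r|\le z_{r+1}+l_r|z_{r-1}|+|e_r|.
\]
By \eqref{eq:sign}, $z_{r+1}+|e_r|\le\Delta$, and $z_{r+1}<0$ if $|z_{r+1}|>\Delta$. Since $l_r\le k_r$, we obtain
\begin{equation}\label{eq:step}
|z_r|\le|z_{r-1}|+\Delta\quad\text{always},\qquad|z_r|\le|z_{r-1}|+|e_r|\quad\text{if }|z_{r+1}|>\Delta .
\end{equation}
Now let $n>r_0$ with $|z_n|>\Delta$. Let $m$ be the largest index in $[r_0,n)$ with $|z_m|\le\Delta$, or $m=r_0$ if there is none. Use the second inequality of \eqref{eq:step} for $m<r<n$, and the first for $r=n$. This gives $|z_n|\le|z_m|+2\Delta\le|z_{r_0}|+3\Delta$.
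\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S. I. Ansari and P. S. Bourdon, \textit{Some properties of cyclic operators}, Acta Sci. Math. (Szeged) 63 (1997), 195--207.

\bibitem{BG} L. Bartholdi and R. I. Grigorchuk, \textit{On the spectrum of Hecke type operators related to some fractal groups}, Proc. Steklov Inst. Math. 231 (2000), 1--41.

\bibitem{Ca} D. A. Caprio, \textit{A class of adding machine and Julia sets}, arXiv:1508.05062.

\bibitem{CMTV} D. Caprio, A. Messaoudi, I. Tsokanos and G. Valle, \textit{On stochastic adding machines and non-autonomous Julia sets}, arXiv:2506.05703.

\bibitem{CMV} D. A. Caprio, A. Messaoudi and G. Valle, \textit{Stochastic adding machines based on Bratteli diagrams}, Ann. Inst. Fourier 70 (2020), 2543--2581.

\bibitem{CL} C. Chicone and Y. Latushkin, \textit{Evolution Semigroups in Dynamical Systems and Differential Equations}, Amer. Math. Soc., 1999.

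\bibitem{EBMS} E. H. el Abdalaoui, S. Bonnot, A. Messaoudi and O. Sester, \textit{On the Fibonacci complex dynamical systems}, Discrete Contin. Dyn. Syst. 36 (2016), 2449--2471.

\bibitem{EM} E. H. el Abdalaoui and A. Messaoudi, \textit{On the spectrum of stochastic perturbations of the shift and Julia sets}, Fund. Math. 218 (2012), 47--68; arXiv:1109.6899.

\bibitem{HPS} R. H. Herman, I. F. Putnam and C. F. Skau, \textit{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. 3 (1992), 827--864.

\bibitem{KT} P. R. Killeen and T. J. Taylor, \textit{A stochastic adding machine and complex dynamics}, Nonlinearity 13 (2000), 1889--1903.

\bibitem{MSV} A. Messaoudi, O. Sester and G. Valle, \textit{Spectrum of stochastic adding machines and fibered Julia sets}, arXiv:1304.2874.

\bibitem{MS} A. Messaoudi and D. Smania, \textit{Eigenvalues of Fibonacci stochastic adding machine}, Stoch. Dyn. 10 (2010), 291--313.

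\bibitem{MV} A. Messaoudi and G. Valle, \textit{Spectra of generalized stochastic adding machines}, Fund. Math. 241 (2018), 17--43.

\bibitem{SS} R. J. Sacker and G. R. Sell, \textit{Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations 15 (1974), 429--458.

\end{thebibliography}

\end{document}
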